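\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{lemma}{section}
\numberwithin{claim}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Sharp asymptotics of the soliton position for gKdV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u(t)$ be a solution of the generalized Korteweg--de Vries equation
$$\partial_t u+\partial_x(\partial_x^2u+f(u))=0,\qquad u(0)=u_0,$$
which is close in $H^1$ to a stable soliton, with position $\rho(t)$ and limit speed $c^+$. For $f(u)=u^p$, $p=2,3,4$, Martel and Merle proved that $\rho(t)-c^+t$ converges if $\int_{x>0}x^2u_0^2<+\infty$. They asked whether $\int_{x>0}|u_0|<+\infty$ is enough.

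First, for general $f$ and under the weaker assumption $\int_{x>0}x\,u_0^2<+\infty$, we prove that $\rho(t)-c^+t-\kappa\int_0^{c^+t}u_0$ converges, for an explicit constant $\kappa$. When $\kappa\neq0$, this determines exactly which monotone $L^2$ weights force the convergence of $\rho(t)-c^+t$.

Second, we answer the question for the three powers. For $p=2$, the $L^1$ condition is sufficient. For $p=3$, no decay is needed. For $p=4$, the answer is negative: $\rho(t)-c^+t$ is unbounded for generic data in $H^1\cap L^1$ near the soliton. The cause is a degenerate resonance between three dispersive waves on the soliton.
\end{abstract}

\section{Introduction}
This paper is about the trajectory of a perturbed soliton of the generalized Korteweg--de Vries (gKdV) equation
\begin{equation}\label{kdv}
\partial_t u+\partial_x(\partial_x^2u+f(u))=0,\qquad u(0)=u_0\in H^1(\R).
\end{equation}
Throughout, $f$ is of class $C^3$ and, for some integer $p\geq2$,
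\begin{equation}\label{surf}
f(u)=u^p+o(u^p)\quad\text{as }u\to0.
\end{equation}
Solutions are those of Kenig, Ponce and Vega \cite{KPV} (see \cite[Remark 3]{MMgen} for general $f$). They conserve the $L^2$ norm and the energy, depend continuously on $u_0$ in $H^1$, and $\|\partial_xu(t)\|_{L^\infty}$ is locally integrable in time.

Let $(0,c_*)$ be the largest interval of this form on which $Q_c''+f(Q_c)=cQ_c$ has a positive even solution $Q_c\in H^1$. The solitons are the solutions $Q_c(x-x_0-ct)$. We set $M(c)=\frac12\int Q_c^2$ and fix $c_0$ such that
\begin{equation}\label{stable}
0<c_0<c_*,\qquad M'(c_0)>0.
\end{equation}
For $f(u)=u^p$, $p=2,3,4$, every $c_0>0$ is allowed. By Weinstein's stability theorem \cite{We} and the implicit function theorem, if
\begin{equation}\label{close}
\alpha=\inf_{r\in\R}\|u_0(\cdot+r)-Q_{c_0}\|_{H^1}<\alpha_0
\end{equation}
with $\alpha_0$ small, then $u$ is global and has a unique decomposition
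\begin{equation}\label{decomp}
\begin{split}
&u(t,y+\rho(t))=Q_{c(t)}(y)+\eta(t,y),\qquad \int\eta\, Q_{c(t)}=\int\eta\, Q_{c(t)}'=0,\\
&\|\eta(t)\|_{H^1}+|c(t)-c_0|\leq K_0\alpha.
\end{split}
\end{equation}
The parameters $c(t)$, $\rho(t)$ are $C^1$ in time and are continuous functions of $u(t)\in H^1$.

By the asymptotic stability theory of Martel and Merle \cite{MM01,MM05,MMgen}, $c(t)$ has a limit $c^+$ and $\eta(t)\to0$ locally as $t\to+\infty$. This local convergence determines $\rho(t)$ up to $o(1)$, so the results below on $\rho(t)$ do not depend on the choice of orthogonality conditions. An example in \cite{MM05} shows that $\rho(t)-c^+t$ can be unbounded for $H^1$ data when $p=2$. In the positive direction, the following is known.

\smallskip
\noindent\textbf{Convergence of the position (\cite[Theorem 1]{MM}).}\quad
\textit{Let $f(u)=u^p$, $p=2,3$ or $4$. If \eqref{close} holds and $\int_{x>0}x^2u_0^2<+\infty$, then $\rho(t)-c^+t$ has a finite limit as $t\to+\infty$.}
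\smallskip

Earlier, Pego and Weinstein \cite{PW} and Mizumachi \cite{Mi01} had obtained this conclusion with stronger weights and under a spectral assumption. For $p=3$, Germain, Pusateri and Rousset \cite{GPR} and Chen and Liu \cite{CL} have since described the whole solution for data with weights on both sides. It is noted in \cite{CL} that $(1+|x|)^su_0\in L^2$ with $s>\frac12$ is enough for the inverse scattering approach.

Three points are left open in \cite{MM}: the case of a general $f$, the optimality of the weight $x^2$ (which is expected there), and the question whether $\int_{x>0}|u_0|<+\infty$ suffices.

\subsection{The position of the soliton for general nonlinearities}
Let $S_c=\partial_cQ_c$ and
$$\kappa(c)=\frac1{M'(c)}\int S_c,\qquad\text{so that}\quad \kappa(c)=\frac{2(3-p)}{5-p}\,\frac{\int Q_c}{\int Q_c^2}\quad\text{for }f(u)=u^p.$$

\begin{theorem}\label{TH1}
Assume \eqref{surf} and \eqref{stable}. There exists $\alpha_0>0$ such that if $u_0$ satisfies \eqref{close} and
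\begin{equation}\label{moment}
\int_{x>0}x\,u_0^2(x)\,dx<+\infty,
\end{equation}
then $\int_0^{+\infty}|c(t)-c^+|\,dt<+\infty$ and, for some $x^+\in\R$,
\begin{equation}\label{formula}
\rho(t)=c^+t+\kappa(c^+)\int_0^{c^+t}u_0(x)\,dx+x^++o(1)\quad\text{as }t\to+\infty.
\end{equation}
In particular, $\rho(t)-c^+t$ converges if and only if $\kappa(c^+)=0$ or $\int_0^Ru_0$ converges as $R\to+\infty$.
\end{theorem}

\begin{corollary}[Optimal weights]\label{COR}
Assume \eqref{surf} and \eqref{stable}. Let $m\geq1$ be nondecreasing on $[0,+\infty)$.
\begin{enumerate}
\item If $\int_0^{+\infty}\frac{dx}{m}<+\infty$, then \eqref{close} and $\int_{x>0}m\,u_0^2<+\infty$ imply that $\rho(t)-c^+t$ converges.
\item If $\int_0^{+\infty}\frac{dx}{m}=+\infty$ and $\kappa(c_0)\neq0$, there exist data arbitrarily close to $Q_{c_0}$ in $H^1$ such that $\int_{x>0}m\,u_0^2<+\infty$ and $|\rho(t)-c^+t|\to+\infty$.
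\end{enumerate}
\end{corollary}
For example, when $p=2$ or $4$, the weight $x^2$ can be lowered to $x(\log x)^{1+\delta}$, $\delta>0$, but not to $x\log x$.

\subsection{The $L^1$ question for power nonlinearities}
Without \eqref{moment}, the answer depends on the equation. It is positive in the two completely integrable cases.

\begin{theorem}\label{TH2}
Let $f(u)=u^p$, $p=2$ or $3$, and $c_0>0$. There exists $\alpha_0>0$ such that, under \eqref{close}, $\rho(t)-c^+t$ has a finite limit in each of the following cases:
\begin{enumerate}
\item $p=3$, with no other assumption;
\item $p=2$ and $\int_{x>0}|u_0|<+\infty$.
\end{enumerate}
\end{theorem}

Our main result is that it is negative for $p=4$. By scaling we take $c_0=1$. Let $X_\theta$ be the Banach space with norm $\|g\|_{H^1}+\|g\|_{L^1}+\||x|^{\theta/2}g\|_{L^2}$.

\begin{theorem}\label{TH3}
Let $f(u)=u^4$ and $0\leq\theta<\frac12$. There exists $\alpha_1>0$ such that, for all $u_0$ in a dense $G_\delta$ subset of the open set $\mathcal B=\{u_0\in X_\theta:\ \|u_0-Q_1\|_{H^1}<\alpha_1\}$,
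$$\sup_{t\geq0}|\rho(t)-c^+t|=+\infty.$$
\end{theorem}

\noindent\emph{Remark.} For $p=4$ and $u_0\in L^1$, the condition $\int_{x>0}x^\theta u_0^2<+\infty$ thus implies convergence if $\theta\geq1$, and does not if $\theta<\frac12$. We do not decide the range $\frac12\leq\theta<1$.

\medskip

Let us describe the mechanism behind Theorem \ref{TH3}. A wave packet of size $\epsilon$ in $L^1$ which meets the soliton at a large time $T$ has then amplitude $\epsilon T^{-1/2}$. It has no lasting effect on the speed at second order. At third order, three packets whose time frequencies add up to zero do change the speed. Since dispersion makes these frequencies drift, the resonance normally lasts for a time $T^{1/2}$. We choose wave numbers for which the three drifts also cancel. The resonance then lasts for a time $\Lambda T^{1/2}$, with $\Lambda$ as large as we wish. The speed changes by about $\epsilon^3\Lambda/T$, which displaces the soliton by about $\epsilon^3\Lambda$ after a further time $T$.

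One has to check that the coupling coefficient of the three waves is not zero, although the linear waves are not explicit. We continue this coefficient analytically, through complex wave numbers, down to zero frequency, where it can be computed. This last computation is closely related to that of the defect of elasticity in the collision of two solitons by Martel and Merle \cite{MMcol}.

\medskip

Several tools come from earlier work. Section 2 follows the method of Mizumachi \cite{Mi09} and Mizumachi and Tzvetkov \cite{MT}, also used in \cite{GPR}, which combines Kato's identity \cite{Ka} with the linear estimates of \cite{PW}. The spectral assumption of \cite{PW} follows from the linear Liouville theorem of \cite{Ma,MMgen}; see \cite{CDM} and its references for another route to local decay. The functional $J_R$ of Section 3 is a truncated form of a functional used in \cite{MM}. That a slowly decaying tail can drive the parameters of a soliton is known from the critical case \cite{MMR}.

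\medskip

Section 2 contains the estimates common to all the proofs. Theorems \ref{TH1} and \ref{TH2} and Corollary \ref{COR} are proved in Section 3, and Theorem \ref{TH3} in Section 4. The results on the linearized equation are proved in Appendices A and B.

\section{Local estimates around the soliton}
We write $\la g_1,g_2\ra=\int g_1g_2$, without conjugation for complex functions. Let
$$L_c=-\partial_y^2+c-f'(Q_c),\qquad\text{so that}\quad L_cQ_c'=0,\quad L_cS_c=-Q_c,\quad \la S_c,Q_c\ra=M'(c).$$
We omit the index when $c=c_0$. Set
$$a=\tfrac14\sqrt{c_0},\qquad \|g\|_a=\|e^{ay}g\|_{L^2},\qquad \|g\|_\loc=\|e^{-a|y|}g\|_{L^2},$$
and let $L^2_a$ be the space with norm $\|\cdot\|_a$. For $c$ near $c_0$, the functions $Q_c$, $S_c$ and their derivatives used below are $O(e^{-3a|y|})$.

Assume \eqref{close}. With $N=f(Q_c+\eta)-f(Q_c)-f'(Q_c)\eta=O(\eta^2)$, the equation of $\eta$ is
\begin{equation}\label{eqeta}
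\eta_t=\partial_y(L_c\eta-N)+(\rho'-c)\,\partial_y(Q_c+\eta)-c'S_c.
\end{equation}
Differentiating the orthogonality conditions gives
\begin{gather}
\frac d{dt}M(c)=\la N,Q_c'\ra+c'\la\eta,S_c\ra,\qquad
(\rho'-c)\int(Q_c')^2=\la\eta,L_cQ_c''\ra+O(\|\eta\|_\loc^2),\label{mod1}\\
|c'|\leq K\|\eta\|_\loc^2,\qquad|\rho'-c|\leq K\|\eta\|_\loc.\label{mod2}
\end{gather}
In particular $\frac34c_0\leq\rho'\leq\frac54c_0$. The next lemma is proved in Appendix A.

\begin{lemma}[Linear estimate]\label{LIN}
There exist $\delta_0,b,K>0$ and $\mathcal K\geq0$, with $\int_0^{+\infty}e^{bt}\mathcal K(t)dt<+\infty$, such that the following holds. Let $w\in L^\infty([t_0,t_1],L^2_a)\cap C([t_0,t_1],L^2)$ satisfy
\begin{gather*}
w_t=\partial_yLw+\partial_yG+H+\mu(t)Q',\\
\|G\|_a+\|H\|_a+|\la w,Q\ra|+|\la w,Q'\ra|\leq\delta_0\|w\|_a+g(t),
\end{gather*}
where $\mu$ and $g$ are bounded. Then, on $[t_0,t_1]$,
$$\|w(t)\|_a\leq Ke^{-b(t-t_0)}\|w(t_0)\|_a+Kg(t)+\int_{t_0}^t\mathcal K(t-s)g(s)\,ds.$$
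\end{lemma}

We compare $\eta$ with a small solution of \eqref{kdv}. Let $v_0$ be any function such that
\begin{equation}\label{split}
\|v_0\|_{H^1}\leq\alpha_0,\qquad u_0-v_0\in L^2_a.
\end{equation}
One choice is $v_0=u_0-Q(\cdot-r)$ for a suitable $r$, but we will need others. Let $v$ be the solution of \eqref{kdv} with $v(0)=v_0$. The conservation laws give $\|v(t)\|_{H^1}\leq K\|v_0\|_{H^1}$. With $\varphi(x)=(1+e^{-2ax})^{-1}$, set
$$V(t,y)=v(t,y+\rho(t)),\qquad w=\eta-V,\qquad n(t)=\|V(t)\|_\loc,\qquad \mathcal I(t)=\int V^2(t)\varphi.$$

\begin{proposition}[Local decay]\label{LOC}
For $\alpha_0$ small, $\mathcal I$ is nonincreasing and, for $0\leq t_0\leq t$,
\begin{gather}
n^2(t)+\int_t^{+\infty}n^2\leq K\,\mathcal I(t),\qquad \mathcal I(t)\leq\int v_0^2(x)\,\varphi\big(x-\rho(0)-\tfrac{c_0}4t\big)dx,\label{surn}\\
\|\eta(t)\|_\loc+\|w(t)\|_a\leq K\Big(e^{-b(t-t_0)}\|w(t_0)\|_a+n(t)+\int_{t_0}^t\mathcal K(t-s)n(s)\,ds\Big).\label{surw}
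\end{gather}
Consequently,
\begin{equation}\label{decay}
\int_0^{+\infty}\|\eta\|_\loc^2\,dt<+\infty,\qquad
\lim_{t\to+\infty}\big(\mathcal I(t)+\|w(t)\|_a+\|\eta(t)\|_\loc+\|\eta(t)\|_{L^2(y>0)}\big)=0.
\end{equation}
\end{proposition}
Note that $\|w(0)\|_a$ is not assumed to be small.

\medskip
\noindent\emph{Proof of Proposition \ref{LOC}.}
\emph{Step 1.} Estimate of $v$. We have $|\varphi'''|\leq\frac{c_0}4\varphi'$, and $\varphi'$ is comparable to $e^{-2a|x|}$. Let $F(s)=\int_0^sf$. If $X'(t)\geq\frac{c_0}2$, Kato's identity and the smallness of $\|v\|_{L^\infty}$ give
\begin{equation}\label{kato}
\frac d{dt}\int v^2\varphi(x-X)=\int\big(-3v_x^2-X'v^2+2vf(v)-2F(v)\big)\varphi'+\int v^2\varphi'''\leq-\frac{c_0}8\int v^2\varphi'(x-X).
\end{equation}
The choice $X=\rho$ gives the monotonicity of $\mathcal I$ and the first part of \eqref{surn}. The choice $X(s)=\rho(t)-\frac{c_0}2(t-s)$ on $[0,t]$ gives the second part.

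\smallskip
\emph{Step 2.} Estimate of $w$. The difference $d=u-v$ solves $d_t+d_{xxx}+(Bd)_x=0$, where $B=\int_0^1f'(v+sd)ds$. For $\varphi_R=e^{2aR}\varphi(\cdot-R)$ we get
$$\frac d{dt}\int d^2\varphi_R\leq K(1+\|B_x\|_{L^\infty})\int d^2\varphi_R.$$
Using Gronwall's lemma and letting $R\to+\infty$, we see that $\|w(t)\|_a$ is locally bounded. Next,
\begin{equation}\label{eqw}
\begin{split}
w_t&=\partial_yLw+\partial_yG+H+(\rho'-c)Q',\qquad H=(\rho'-c)(Q_c'-Q')-c'S_c,\\
G&=(\rho'-c_0)w-\big[f(Q_c+V+w)-f(Q_c)-f(V)-f'(Q)w\big].
\end{split}
\end{equation}
Since $\|V\|_{L^\infty}+\|w\|_{L^\infty}\leq K\alpha_0$, we have $|G|\leq K\alpha_0|w|+KQ_c|V|$. By \eqref{decomp}, \eqref{mod2} and $\|\eta\|_\loc\leq\|w\|_a+n$,
$$\|G\|_a+\|H\|_a+|\la w,Q\ra|+|\la w,Q'\ra|\leq K\alpha_0\|w\|_a+Kn.$$
Lemma \ref{LIN} gives \eqref{surw}. Finally, \eqref{decay} follows from \eqref{surn}, \eqref{surw} and Young's inequality.\hfill$\Box$

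\section{Asymptotics of the translation parameter}
In this section, constants may depend on $u_0$. Fix $\chi\in C_c^\infty((-2,2))$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$. Set $\chi_R(x)=\chi^2(x/R)$, $\kappa^+=\kappa(c^+)$ and
$$Z(y)=\frac1{M'(c^+)}\int_{-\infty}^yS_{c^+},\qquad J_R(t)=\int\eta(t,y)Z(y)\chi_R(y+\rho(t))\,dy.$$
Then $|Z-\kappa^+\mathbf 1_{y>0}|\leq Ke^{-3a|y|}$. In particular $|Z|\leq K\varphi$ and $\int|wZ|\leq K\|w\|_a$.

\begin{lemma}[Formula for the shift]\label{SHIFT}
Assume \eqref{close} and $\int_0^{+\infty}|c-c^+|dt<+\infty$. There exists a function $\bar x(t)$, with a finite limit at $+\infty$, such that for $t\geq0$ and $R\geq R(t)=4c_0t+2|\rho(0)|+1$,
$$\Big|\rho(t)-c^+t-\bar x(t)-\kappa^+\int_0^{+\infty}u_0\chi_R+J_R(t)\Big|\leq\frac KR\Big(1+\int_0^t\|\eta(s)\|_{L^2(y>0)}^2ds\Big).$$
\end{lemma}

\noindent\emph{Proof of Lemma \ref{SHIFT}.} Write $\tilde\chi=\chi_R(y+\rho)$. By \eqref{eqeta},
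$$J_R'=\int\eta(Z\tilde\chi)'''+\int\big(f(Q_c+\eta)-f(Q_c)\big)(Z\tilde\chi)'-\rho'\int\eta Z'\tilde\chi+\int\big((\rho'-c)Q_c'-c'S_c\big)Z\tilde\chi.$$
On $[0,t]$ we have $|\rho|\leq R/2$, so $\tilde\chi=1$ for $|y|\leq R/2$. If we replace $\tilde\chi$ by $1$, all the errors are exponentially small in $R$, except
$$\int_{y>0}\eta Z\tilde\chi'''=O(R^{-5/2}),\qquad\int_{y>0}f(\eta)Z\tilde\chi'=O\big(R^{-1}\|\eta\|^2_{L^2(y>0)}\big).$$
The expression obtained does not depend on $R$, and equals
$$-\la\eta,L_cZ'\ra+\la N,Z'\ra-(\rho'-c)\la Q_c+\eta,Z'\ra-c'\la S_c,Z\ra=-(\rho'-c^+)+O\big(\|\eta\|_\loc^2+|c-c^+|\big).$$
Here we used \eqref{mod2}, $\la Q_{c^+},Z'\ra=1$, $\la\eta,Q_c\ra=0$ and $L_cS_{c^+}=-Q_c+O(|c-c^+|e^{-3a|y|})$. The last error term is integrable in time by \eqref{decay}. We integrate on $[0,t]$, and note that $J_R(0)-\kappa^+\int_0^{+\infty}u_0\chi_R$ converges exponentially fast as $R\to+\infty$.\hfill$\Box$

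\subsection{Data with a finite first moment}
\noindent\emph{Proof of Theorem \ref{TH1}.} Take $v_0=u_0-Q(\cdot-r)$. By \eqref{moment}, \eqref{surn} and Fubini's theorem, $\int_0^{+\infty}\mathcal I<+\infty$. Hence $\int_0^{+\infty}t\,n^2dt<+\infty$, and $t\,\mathcal I(t)\to0$ since $\mathcal I$ is monotone. We multiply \eqref{surw} by $\sqrt{1+t}\leq\sqrt{1+s}\sqrt{1+t-s}$ and use Young's inequality. With \eqref{mod2}, this gives
$$\int_0^{+\infty}|c-c^+|\,dt\leq K\int_0^{+\infty}t\,\|\eta\|_\loc^2\,dt<+\infty.$$
Apply Lemma \ref{SHIFT} with $R=R(t)$. Its right-hand side tends to $0$ by \eqref{decay}. By the Cauchy--Schwarz inequality,
$$|J_R(t)|\leq K\|w(t)\|_a+K\sqrt{R\,\mathcal I(t)}\to0,\qquad
\int_{c^+t}^{2R}|u_0|\leq\Big(\log\frac{2R}{c^+t}\int_{c^+t}^{+\infty}xu_0^2\Big)^{\frac12}\to0.$$
This proves \eqref{formula}.\hfill$\Box$

\medskip
\noindent\emph{Proof of Corollary \ref{COR}.} In the first case, $x/m(x)\leq\int_0^{+\infty}\frac1m$, so \eqref{moment} holds. Moreover $u_0\in L^1(0,+\infty)$ by the Cauchy--Schwarz inequality.

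In the second case, let $d_j=\min(1,2^j/m(2^{j+1}))$ and $D_j=d_1+\dots+d_j$. Since $m$ is monotone, $D_j\to+\infty$. Thus $\sum d_j/D_j=+\infty$ and $\sum d_j/D_j^2<+\infty$. Take $g\in C_c^\infty((1,2))$ with $g\geq0$, $g\not\equiv0$. Let $u_0$ be the sum of a compactly supported approximation of $Q$ and of $\delta\sum_j\frac{d_j}{D_j}2^{-j}g(2^{-j}x)$, with $\delta>0$ small. Then $\int_{x>0}(x+m)u_0^2<+\infty$, $\int_0^Ru_0\to+\infty$ and $\kappa^+\neq0$. We conclude by \eqref{formula}.\hfill$\Box$

\subsection{The KdV and mKdV equations}
Here the speed is controlled by a conserved eigenvalue.

\begin{lemma}[Control of the scaling parameter]\label{EIG}
Let $f(u)=u^2$ or $u^3$, and assume \eqref{close}. Then $|c(t)-c^+|\leq K\|\eta(t)\|_\loc^2$.
\end{lemma}

\noindent\emph{Proof of Lemma \ref{EIG}.} Consider the Lax operators \cite{Lax,AKNS}
$$\mathcal H_u=-\partial_x^2-\frac u3\quad(p=2),\qquad
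\mathcal H_u=\begin{pmatrix}\partial_x&-u/\sqrt2\\-u/\sqrt2&-\partial_x\end{pmatrix}\quad(p=3).$$
For $u=Q_c$ they have the following eigenvalue, eigenfunction and adjoint eigenfunction:
\begin{align*}
p=2:&\quad\lambda(c)=-\tfrac c4,\quad\phi=\phi^*=\cosh^{-1}(\tfrac{\sqrt c}2x),\\
p=3:&\quad\lambda(c)=\tfrac{\sqrt c}2,\quad\phi=\frac{(e^{-\sqrt cx/2},-e^{\sqrt cx/2})}{\cosh(\sqrt cx)},\quad\phi^*=(\phi_2,\phi_1),
\end{align*}
where $\cosh^{-1}=1/\cosh$. This eigenvalue lies outside the essential spectrum and is isolated. It is algebraically simple, since the Wronskian is constant and $\la\phi,\phi^*\ra\neq0$. Let $W=\mathcal H_{Q_c+\eta}-\mathcal H_{Q_c}$, a small bounded symmetric operator. By second order perturbation theory, $\mathcal H_{u(t)}$ has a unique eigenvalue $\lambda_*$ near $\lambda(c_0)$, and
$$\lambda_*=\lambda(c(t))+\frac{\la W\phi,\phi^*\ra}{\la\phi,\phi^*\ra}+O\big(\|W\phi\|_{L^2}\|W\phi^*\|_{L^2}\big).$$
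In both cases $\la W\phi,\phi^*\ra$ is a multiple of $\la\eta,Q_c\ra=0$, and the remainder is $O(\|\eta\|_\loc^2)$. The spectrum of $\mathcal H_{u(t)}$ is independent of $t$ for Schwartz solutions. By density, $\lambda_*$ is independent of $t$ for $H^1$ solutions. Letting $t\to+\infty$ gives $\lambda_*=\lambda(c^+)$, and the lemma follows.\hfill$\Box$

\medskip
For $p=2$, we also need a bound on integrals of the small solution which is uniform in time. If $E_j(P)$ are the negative eigenvalues of $-\partial_x^2+P$, where $P\in L^1(\R)$ is real, then
\begin{equation}\label{LT}
-\frac14\int P\leq\sum_j|E_j(P)|^{\frac12}\leq\frac12\int|P|.
\end{equation}
The lower bound is from \cite{GGM,Sch} and the upper bound from \cite{HLT}. See \cite{DR} for the idea of controlling a potential locally by its negative spectrum.

\begin{claim}\label{PRIM}
Let $v$ solve \eqref{kdv} with $f(u)=u^2$ and $v_0\in H^1\cap L^1$. For all $t$ and all $g\in C_c^\infty(\R)$ with $0\leq g\leq1$,
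$$\int v(t)g^2\leq2\|v_0\|_{L^1}+3\int(g')^2.$$
\end{claim}

\noindent\emph{Proof of Claim \ref{PRIM}.} Let $P=-v(t)/3$ and $\tilde P=Pg^2-gg''$. For $\phi\in H^1$,
$$\int\big((g\phi)'\big)^2+P(g\phi)^2=\int g^2(\phi')^2+\tilde P\phi^2\leq\int(\phi')^2+\tilde P\phi^2.$$
Since $\|g\phi\|_{L^2}\leq\|\phi\|_{L^2}$, the min-max principle gives $|E_j(\tilde P)|\leq|E_j(P)|$. Moreover $E_j(P)=E_j(-v_0/3)$, by isospectrality and density. Thus \eqref{LT} yields
$\frac13\int v(t)g^2-\int(g')^2=-\int\tilde P\leq\frac23\|v_0\|_{L^1}$.\hfill$\Box$

\medskip
\noindent\emph{Proof of Theorem \ref{TH2}.} By Lemma \ref{EIG} and \eqref{decay}, Lemma \ref{SHIFT} applies. For $p=3$ we have $\kappa^+=0$, so $|J_R(t)|\leq K\|\eta(t)\|_\loc\to0$, and the result follows.

For $p=2$, let $R\to+\infty$ with $t$ fixed. We find that $J(t)=\lim_RJ_R(t)$ exists and
$$\rho(t)-c^+t=\bar x(t)+\kappa^+\int_0^{+\infty}u_0-J(t).$$
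It remains to prove that $J(t)\to0$. Let $0<\epsilon<\alpha_0$. Multiplying $u_0$ by a smooth step located far to the right, we obtain $v_0$ satisfying \eqref{split} and $\|v_0\|_{L^1}\leq\epsilon$. Choose smooth $g_\pm\geq0$ such that $g_+^2+g_-^2=1$, $g_+=0$ near $-\infty$, $g_+=1$ near $+\infty$ and $\int(g_\pm')^2\leq\epsilon$. Claim \ref{PRIM} with $g=g_\pm(x-\rho(t))\chi(x/R)$ gives
$$\limsup_{R\to+\infty}\int v(t)\,g_\pm^2(x-\rho(t))\chi_R\leq5\epsilon.$$
By the equation, the sum of these two integrals is $\int v(t)\chi_R=\int v_0\chi_R+O(t/R)$. So each of them is at most $6\epsilon+o(1)$ in absolute value as $R\to+\infty$. Since $|Z-\kappa^+g_+^2|\leq K_\epsilon e^{-3a|y|}$, we get
$$|J(t)|\leq6\kappa^+\epsilon+K_\epsilon n(t)+K\|w(t)\|_a.$$
We let $t\to+\infty$, and then $\epsilon\to0$.\hfill$\Box$

\section{Unbounded shifts for the quartic equation}
From now on $f(u)=u^4$, $c_0=1$, $a=\frac14$, and $\alpha_1$ is small compared with $\alpha_0$.

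\begin{proposition}[Large shift from a small perturbation]\label{KICK}
Let $\bar u_0\in\mathcal B\cap C_c^\infty(\R)$, $\epsilon>0$ and $n_0>0$. There exist $u_0\in\mathcal B$ and $T>0$ such that
\begin{equation}\label{second}
\|u_0-\bar u_0\|_{X_\theta}\leq K\epsilon,\qquad|\rho(\tfrac32T)-2\rho(T)+\rho(\tfrac12T)|>n_0,
\end{equation}
where $K$ is a universal constant.
\end{proposition}

\noindent\emph{Proof of Theorem \ref{TH3} assuming Proposition \ref{KICK}.} Let $\mathcal U_{n_0}$ be the set of $u_0\in\mathcal B$ for which the second inequality in \eqref{second} holds for some $T$. It is open by continuity of the flow. It is dense by the proposition, since $C_c^\infty$ is dense in $X_\theta$. By Baire's theorem, $\bigcap_{n_0\in\mathbb N}\mathcal U_{n_0}$ is a dense $G_\delta$ subset of $\mathcal B$, and on this set $\rho(t)-c^+t$ is unbounded.\hfill$\Box$

\subsection{Linear waves and a resonant triple}
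Let $\Theta$ be smooth and real, equal to $0$ for $y\leq-1$ and to $1$ for $y\geq1$. Set
$$\omega(k)=k^3+k,\qquad\Sigma=\{k\in\C:|\im k|<1/\sqrt3\},\qquad Y^m=\{g:\cosh(y/\sqrt3)\,g\in H^m\}.$$

\begin{lemma}[Linear waves]\label{WAVES}
There exists a meromorphic map $k\in\Sigma\mapsto(\beta_k,\nu_k,g_k)\in\C^2\times Y^5$, holomorphic at $0$, such that $\psi_k=e^{iky}(\Theta+\beta_k(1-\Theta))+g_k$ satisfies
\begin{equation}\label{eqpsi}
i\omega(k)\psi_k=\partial_yL\psi_k+\nu_kQ',\qquad\la\psi_k,Q\ra=\la\psi_k,Q'\ra=0.
\end{equation}
For $k=0$, this is the only solution of \eqref{eqpsi} of this form.
\end{lemma}
See Appendix B.1 for the proof. Although $\psi_k$ does not decay, the function
$$z_k=\psi_k-\frac{L\psi_k}{1+k^2}$$
belongs to $Y^3$. Let $U=12Q^2Q'$, so that $\partial_yL=L\partial_y-U$. From \eqref{eqpsi}, $LQ'=0$ and $LS=-Q$,
\begin{equation}\label{eqz}
i\omega(k)z_k=Lz_k'-U\psi_k+\nu_kQ',\qquad\la z_k,Q'\ra=0,\qquad\la z_k,S\ra=\la\psi_k,S\ra.
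\end{equation}
We define the coupling coefficient of three waves by
$$\mathcal G(k_1,k_2,k_3)=\sum\Big(\la6Q^2\psi_{k_1}\psi_{k_2}-\nu_{k_1}\psi_{k_2},z_{k_3}'\ra+4\la QQ',\psi_{k_1}\psi_{k_2}\psi_{k_3}\ra\Big),$$
where the sum is over the six permutations of the indices.

\begin{lemma}[A degenerate resonance]\label{RES}
There exist real nonzero $k_1,k_2,k_3$, which are not poles of the above map, such that, with $\omega_j=\omega(k_j)$ and $\omega_j'=\omega'(k_j)\geq1$,
$$\omega_1+\omega_2+\omega_3=0,\qquad0<2\omega_1<\omega_2,\qquad\sum_{j=1}^3\frac{(\omega_j')^2}{k_j}=0,\qquad\mathcal G(k_1,k_2,k_3)\neq0.$$
\end{lemma}
Lemma \ref{RES} is proved in Appendix B.2. We fix such a triple.

\subsection{Proof of Proposition \ref{KICK}}
\emph{Step 1.} The wave packets. Fix $A\in C_c^\infty(\R)$ with $A\geq0$ and $A(0)=1$. For $\Lambda\geq1$, let
$$B_j(\tau)=\int A(q/\Lambda)\,e^{i(\omega_j'\tau q+3k_jq^2)}dq
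=C_j\,e^{-i\frac{(\omega_j')^2\tau^2}{12k_j}}\,A_{j,\Lambda}\Big(-\frac{\omega_j'\tau}{6k_j\Lambda}\Big).$$
The second expression is obtained by completing the square. Here $C_j=\int e^{3ik_jq^2}dq\neq0$, and $A_{j,\Lambda}=\exp\big(\frac{i\partial^2}{12k_j\Lambda^2}\big)A$ tends to $A$ in $H^1$ as $\Lambda\to+\infty$. By Lemma \ref{RES}, the three quadratic phases cancel in $B_1B_2B_3$. Therefore
$$\lim_{\Lambda\to+\infty}\frac1\Lambda\int B_1B_2B_3\,d\tau=C_1C_2C_3\int\prod_jA\Big(-\frac{\omega_j'\tau}{6k_j}\Big)d\tau\neq0.$$
We can thus fix $\Lambda$ and $\vartheta\in\R$ such that
\begin{equation}\label{Delta}
\Delta=\frac{2\epsilon^3}{M'(1)}\re\Big(e^{3i\vartheta}\,\mathcal G(k_1,k_2,k_3)\int B_1B_2B_3\,d\tau\Big)>4n_0.
\end{equation}
The remaining parameter is $h\to0$. Below, $\lesssim$ and $O(\cdot)$ involve constants which may depend on $\bar u_0$, $\epsilon$ and $\Lambda$, but not on $h$. The constants $K$ are universal. Set
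$$T=h^{-2},\qquad t_1=T-h^{-\frac{13}{12}},\qquad t_2=T+h^{-\frac{13}{12}},\qquad E(t)=h\,(1+h|t-T|)^{-24}.$$
Note that $\int E\,dt\leq1$, and that $E\leq h^3$ outside $(t_1,t_2)$.

For a family $\Phi_k$ with values in a space of functions, smooth in $k$ near each $k_j$, define
\begin{equation}\label{packet}
\begin{split}
[\Phi_k](t)&=2\epsilon\re\sum_je^{i\vartheta}\int A\Big(\frac{k-k_j}{\Lambda h}\Big)e^{i\omega(k)t-i(k-k_j)\omega_j'T}\,\Phi_k\,dk\\
&=2\epsilon h\re\sum_je^{i\vartheta+i\omega_jt}\int A(q/\Lambda)\,e^{i\omega_j'h(t-T)q+ih^2t(3k_jq^2+hq^3)}\,\Phi_{k_j+hq}\,dq.
\end{split}
\end{equation}
For $0\leq t\leq3T$, integration by parts in $q$ gives $\|[\Phi_k](t)\|\lesssim E(t)$.

Define $v_L$ by $v_L(t,y+t)=[e^{iky}](t)$. It solves $\partial_tv_L+\partial_x^3v_L=0$, and the same integration by parts gives, for $0\leq t\leq3T$,
\begin{equation}\label{vL}
|v_L(t,y+t)|+|\partial_xv_L(t,y+t)|\lesssim h\sum_j\big(1+h|y+\omega_j'(t-T)|\big)^{-24}.
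\end{equation}
With $\check A(x)=\int A(q)e^{iqx}dq$, its initial value is
$\phi(x)=2\epsilon\Lambda h\re\sum_je^{i\vartheta+ik_jx}\check A(\Lambda h(x-\omega_j'T))$. Hence
\begin{equation}\label{sizephi}
\|\phi\|_{L^1}\leq K\epsilon,\qquad\|\phi\|_{H^1}\lesssim h^{\frac12},\qquad\||x|^{\theta/2}\phi\|_{L^2}\lesssim h^{\frac12-\theta}.
\end{equation}
The point is that the $L^1$ bound does not depend on $\Lambda$.

\begin{claim}\label{FREE}
Let $v$ solve \eqref{kdv} with $v(0)=\phi$, and let $\tilde v=v-v_L$. For any $C^1$ function $X$ with $X'\geq\frac12$,
$$\sup_{[0,3T]}\|\tilde v(t)\|_{L^\infty}\lesssim h^{\frac53},\qquad\int_0^{3T}\|\tilde v(t,\cdot+X(t))\|_\loc^2\,dt\lesssim h^3.$$
\end{claim}

\noindent\emph{Proof of Claim \ref{FREE}.} By the dispersive estimate and $\|v(t)\|_{H^1}\lesssim h^{1/2}$,
$$\|\tilde v(t)\|_{L^\infty}\leq K\int_0^t(t-s)^{-\frac13}\|v^3v_x\|_{L^1}ds\lesssim h^{-\frac13}\sup_{[0,t]}\|v\|_{L^\infty}^2.$$
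Since $\|v_L\|_{L^\infty}\lesssim h$, the first bound follows by continuity. Then
$$\sup_{[0,3T]}\|\tilde v\|_{L^2}\leq\int_0^{3T}\|(v^4)_x\|_{L^2}dt\lesssim Th^3h^{\frac12}=h^{\frac32}.$$
The second bound follows from the computation \eqref{kato} for the linear equation satisfied by $\tilde v$, with source $-(v^4)_x$.\hfill$\Box$

\medskip
\emph{Step 2.} Adjusting the packets to the soliton. Let $t_*=T/4$ and
$$\mathcal R=[1-K_0\alpha_1,1+K_0\alpha_1]\times[-X_0,X_0],$$
where $X_0$ is chosen below. For $(\hat c,\hat x)\in\mathcal R$, consider the data
$$u_0=\bar u_0+v_0,\qquad v_0(x)=\hat c^{\frac13}\phi\big(\hat c^{\frac12}(x-\hat x)\big).$$
For $h$ small, \eqref{sizephi} shows that $u_0\in\mathcal B$, that \eqref{split} holds and that $\|v_0\|_{X_\theta}\leq K\epsilon$.

On $[0,t_*]$ we have $\rho(t)\leq T/3$, so the centers of the rescaled packets in \eqref{vL} are at distance at least $T/2$ from $\rho(t)$. Claim \ref{FREE} applies equally to the rescaled solution on this interval, and we get $\int_0^{t_*}n^2\lesssim h^3$. Moreover $w(0)=\bar u_0(\cdot+\rho(0))-Q_{c(0)}$ and $|\rho(0)|\leq1$. By \eqref{surw},
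$$\|\eta(t)\|_\loc\leq K_1e^{-bt}+g(t),\qquad\int_0^{t_*}g^2\lesssim h^3,$$
where $K_1$ depends only on $\bar u_0$. By \eqref{mod2},
$$|\rho(t_*)-t_*c(t_*)|\leq|\rho(0)|+\int_0^{t_*}\big(|\rho'-c|+t|c'|\big)dt\leq K_2+O(h^{\frac12}),$$
where $K_2$ depends only on $\bar u_0$. Take $X_0=K_2+1$. For $h$ small, the continuous map
$$(\hat c,\hat x)\mapsto\big(c(t_*),\,\rho(t_*)-t_*c(t_*)\big)$$
sends $\mathcal R$ into itself. By Brouwer's theorem it has a fixed point, and this defines $u_0$.

We now replace $u$ by $\hat c^{-1/3}u(\hat c^{-3/2}t,\hat x+\hat c^{-1/2}x)$, and $v$ likewise. The new solution satisfies \eqref{close}, since $\alpha_1\ll\alpha_0$. In the new variables, for some $t_*\in[T/5,T/3]$,
\begin{equation}\label{match}
v(0)=\phi,\qquad\|w(0)\|_a\lesssim1,\qquad c(t_*)=1,\qquad\rho(t_*)=t_*.
\end{equation}
As $\hat c$ is close to $1$, in view of \eqref{Delta} it suffices to prove that
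\begin{equation}\label{goal}
\rho(\tfrac32T)-2\rho(T)+\rho(\tfrac12T)=\tfrac12\Delta+o(1)\quad\text{as }h\to0.
\end{equation}

\emph{Step 3.} Before the interaction. Let $t\in[t_*,t_1]$ be such that $|\rho(s)-s|\leq1$ on $[t_*,t]$. By \eqref{vL}, $\|v_L(s,\cdot+\rho(s))\|_\loc\lesssim h^3$ on $[0,t]$. Claim \ref{FREE} gives $n\lesssim h^{5/3}$ on $[0,t]$ and $\int_0^tn^2\lesssim h^3$. By \eqref{surw} with $t_0=0$, $\int_{t_*}^t\|\eta\|^2_\loc\lesssim h^3$. Using also \eqref{mod2} and \eqref{match}, we obtain
\begin{equation}\label{before}
\|w(t)\|_a\lesssim h^{\frac53},\qquad|c(t)-1|\lesssim h^3,\qquad|\rho(t)-t|\lesssim h^{\frac12}.
\end{equation}
By continuity, \eqref{before} holds on all of $[t_*,t_1]$. Set $x_1=\rho(t_1)-t_1=O(h^{1/2})$.

\medskip
\emph{Step 4.} Linear approximation during the interaction. In Steps 4 and 5, $t\in[t_1,t_2]$. Since $\|v\|_{L^\infty}\lesssim h$, estimates \eqref{surw} and \eqref{mod2} give the rough bounds
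\begin{equation}\label{rough}
\|\eta\|_\loc+\|w\|_a+|\rho'-c|\lesssim h,\qquad|c'|\lesssim h^2,\qquad|c-1|\lesssim h^{\frac{11}{12}}.
\end{equation}
Define
$$\xi=[e^{ikx_1}\psi_k],\quad z=[e^{ikx_1}z_k],\quad\nu=[e^{ikx_1}\nu_k],\quad\xi_0(t,y)=v_L(t,y+t+x_1),\quad\zeta=\xi-\xi_0.$$
By \eqref{eqpsi} and \eqref{eqz},
\begin{equation}\label{eqxi}
\begin{split}
&\xi_t=\partial_yL\xi+\nu Q',\qquad z_t=Lz_y-U\xi+\nu Q',\qquad\zeta_t=\partial_yL\zeta-\partial_y(4Q^3\xi_0)+\nu Q',\\
&\la\xi,Q\ra=\la\xi,Q'\ra=\la z,Q'\ra=0,\qquad\la z,S\ra=\la\xi,S\ra,\qquad\nu\int(Q')^2=\la\xi,LQ''\ra.
\end{split}
\end{equation}
For real $k$ near $k_j$, $\psi_k$ is bounded, $k\mapsto\psi_k-e^{iky}$ is smooth with values in $L^2_a$, and $\omega(k)\neq0$. Thus
\begin{equation}\label{sizexi}
\|e^{-\frac{|y|}8}\xi\|_{L^\infty}+\|\zeta\|_a+\|z\|_{Y^3}+|\nu|\lesssim E(t),\qquad
\|\xi\|_{L^\infty}+\|\zeta\|_{L^\infty}+\Big|\int_{t_1}^t\nu\Big|\lesssim h.
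\end{equation}
Let $r=\eta-\xi$ and $D(t)=\sup_{t_1\leq s\leq t}|\rho(s)-s-x_1|$. Comparing \eqref{mod1} with \eqref{eqxi},
\begin{equation}\label{surnu}
|\rho'-c-\nu|\lesssim\|r\|_\loc+h^2+h|c-1|.
\end{equation}

\begin{claim}\label{REM}
As long as $D(t)\leq h^{1/2}$, we have, with $\tilde w=w-\zeta$,
$$\|r(t)\|_\loc+\|\tilde w(t)\|_a\lesssim E(t)D(t)+h^{\frac53}.$$
\end{claim}

\noindent\emph{Proof of Claim \ref{REM}.} Let $g=ED+h^{5/3}$. By \eqref{vL} and Claim \ref{FREE}, $\|V-\xi_0\|_\loc\lesssim g$. Since $r=\tilde w+V-\xi_0$, it is enough to estimate $\tilde w$. By \eqref{eqw} and \eqref{eqxi},
$$\tilde w_t=\partial_yL\tilde w+\partial_y(G+4Q^3\xi_0)+H+(\rho'-c-\nu)Q'.$$
Expanding $G$, we find
$$|G+4Q^3V|\leq Kw^2+K\big(|\rho'-1|+|c-1|+|V|\big)\big(|w|+e^{-\frac{|y|}2}|V|\big).$$
Moreover $\|w^2\|_a\leq\|w\|_{L^\infty}\|\tilde w\|_a+\|w\|_a\|\zeta\|_{L^\infty}\leq K\alpha_0\|\tilde w\|_a+O(h^2)$. By \eqref{rough} and the orthogonality conditions on $\eta$ and $\xi$,
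$$\|G+4Q^3\xi_0\|_a+\|H\|_a+|\la\tilde w,Q\ra|+|\la\tilde w,Q'\ra|\leq K\alpha_0\|\tilde w\|_a+O(g).$$
We have $\|\tilde w(t_1)\|_a\lesssim h^{5/3}$ by \eqref{before} and \eqref{sizexi}. Also $g(s)\leq(1+t-s)^{24}g(t)$ for $s\leq t$. The claim now follows from Lemma \ref{LIN}.\hfill$\Box$

\medskip
\emph{Step 5.} Variation of the speed. We remove the quadratic terms from the equation of $M(c)$ by setting
$$\mathcal F=M(c)+\la\eta-\tfrac12\xi,z\ra,\qquad\mathcal C=\la6Q^2\xi^2-\nu\xi,z_y\ra+4\la QQ',\xi^3\ra.$$

\begin{claim}\label{NF}
On $[t_1,t_2]$, $\ |\mathcal F'-\mathcal C|\lesssim\mathcal E$, where $\mathcal E=\|r\|_\loc^2+h^4+h^2|c-1|$.
\end{claim}

\noindent\emph{Proof of Claim \ref{NF}.} Here $N=6Q_c^2\eta^2+4Q_c\eta^3+\eta^4$. We use \eqref{rough}, $h^2\|r\|_\loc\leq\mathcal E$, and the pointwise bounds $|\xi|\lesssim h$, $|r|\lesssim1$, $|z|+|z_y|\lesssim he^{-|y|/2}$. First, by \eqref{mod1},
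$$\frac d{dt}M(c)=\frac12\la U,\eta^2\ra+4\la QQ',\xi^3\ra+c'\la\xi,S\ra+O(\mathcal E).$$
Next, by \eqref{eqxi}, for any function $g(t,y)$,
$$\frac d{dt}\la g,z\ra=\la g_t-\partial_yLg,z\ra-\la U,\xi g\ra+\nu\la g,Q'\ra.$$
For $g=\xi$, this gives $\frac d{dt}\la\xi,z\ra=-\la U,\xi^2\ra$. For $g=\eta$, we use \eqref{eqeta}. The terms $\la(L_c-L)\eta,z_y\ra$, $(\rho'-c)\la Q_c',z\ra$ and $\nu\la\eta,Q'\ra$ are $O(h^2|c-1|)$, because $\la Q',z\ra=\la\eta,Q_c'\ra=0$. With \eqref{surnu}, we get
\begin{align*}
\frac d{dt}\la\eta,z\ra&=\la N-(\rho'-c)\eta,z_y\ra-c'\la S,z\ra-\la U,\xi\eta\ra+O(\mathcal E)\\
&=\la6Q^2\xi^2-\nu\xi,z_y\ra-c'\la\xi,S\ra-\la U,\xi\eta\ra+O(\mathcal E).
\end{align*}
In $\mathcal F'$, the terms containing $c'$ cancel. Those containing $U$ add up to $\frac12\la U,r^2\ra=O(\mathcal E)$.\hfill$\Box$

\medskip
We close the estimate on $D$. Note that $D(t_1)=0$. As long as $D\leq h^{1/2}$, Claim \ref{REM} gives $\|r\|_\loc\lesssim h^{3/2}$. Then $|\mathcal F'|\lesssim h^{35/12}$ by Claim \ref{NF}, $|\mathcal C|\lesssim E^3$ and \eqref{rough}. Since $|\mathcal F-M(c)|\lesssim hE$, we obtain the better bound $|c-1|\lesssim h^{11/6}$. Now \eqref{surnu} gives $|\rho'-1-\nu|\lesssim ED+h^{5/3}$, and by \eqref{sizexi},
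$$D(t)\lesssim h^{\frac7{12}}+\int_{t_1}^tE(s)D(s)\,ds.$$
By Gronwall's lemma, $D\lesssim h^{7/12}$. For $h$ small this improves on $D\leq h^{1/2}$. Hence, on all of $[t_1,t_2]$,
\begin{equation}\label{during}
|\rho(t)-t|\lesssim h^{\frac12},\qquad|c-1|\lesssim h^{\frac{11}6},\qquad\|r\|_\loc+\|\tilde w\|_a\lesssim h^{\frac{19}{12}}.
\end{equation}
Integrating Claim \ref{NF}, and using \eqref{before} and $E(t_1)=E(t_2)\leq h^3$, we find
\begin{equation}\label{deltaM}
M(c(t_2))-M(1)=\int_{t_1}^{t_2}\mathcal C\,dt+O(h^{\frac{25}{12}}).
\end{equation}

To compute the integral, let $t=T+\tau/h$. By \eqref{packet}, locally uniformly in $\tau$,
$$h^{-1}[e^{ikx_1}\Phi_k](t)=2\epsilon\re\sum_je^{i\vartheta+i\omega_jt}B_j(\tau)\Phi_{k_j}+o(1).$$
Both the left-hand side and the main term are $O((1+|\tau|)^{-24})$. We insert this in the cubic form $\mathcal C$ and use dominated convergence. Each resulting term carries a factor $e^{i\Omega t}$, where $\Omega$ is a sum of three elements of $\{\pm\omega_1,\pm\omega_2,\pm\omega_3\}$. If $\Omega\neq0$, its integral in $\tau$ tends to $0$ by the Riemann--Lebesgue lemma. Since $0<2\omega_1<\omega_2$, the only vanishing sums are $\pm(\omega_1+\omega_2+\omega_3)$. By the definitions of $\mathcal G$ and $\Delta$, $\int_{t_1}^{t_2}\mathcal C\,dt=h^2(M'(1)\Delta+o(1))$. With \eqref{deltaM},
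\begin{equation}\label{deltac}
c(t_2)=1+\frac{\Delta+o(1)}T.
\end{equation}

\emph{Step 6.} After the interaction. Since $\rho'\geq\frac12$, $\omega_j'\geq1$ and $\rho(T)=T+o(1)$,
$$\rho(t)-t+\omega_j'(t-T)\geq\tfrac12(t-T)-1\quad\text{for }t\geq T.$$
By \eqref{vL}, $\|v_L(t,\cdot+\rho(t))\|_\loc\lesssim h^3$ on $[t_2,2T]$. So $\int_{t_2}^{2T}n^2\lesssim h^3$ by Claim \ref{FREE}. By \eqref{during} and \eqref{sizexi}, $\|w(t_2)\|_a\lesssim h^{3/2}$. Thus \eqref{surw} with $t_0=t_2$ gives $\int_{t_2}^{2T}\|\eta\|_\loc^2\lesssim h^3$. By \eqref{mod2}, \eqref{during} and \eqref{deltac},
$$\rho(\tfrac32T)=\rho(t_2)+c(t_2)(\tfrac32T-t_2)+O(h^{\frac12})=\tfrac32T+\tfrac12\Delta+o(1).$$
On the other hand, $\rho(\frac12T)=\frac12T+o(1)$ and $\rho(T)=T+o(1)$ by \eqref{before} and \eqref{during}. This proves \eqref{goal} and Proposition \ref{KICK}.\hfill$\Box$

\appendix

\section{Appendix}
\subsection{Proof of Lemma \ref{LIN}}
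We follow \cite{PW92,PW} and \cite[Section 2]{MT}. The spectral information comes from the following result, valid under \eqref{surf} for $0<c_0<c_*$.

\smallskip
\noindent\textbf{Linear Liouville property (\cite[Proposition 1]{MMgen}).}\quad\textit{If $g\in C(\R,H^1)$ solves $g_t=\partial_yLg$ and $|g(t,y)|\leq Ke^{-\sigma|y|}$ on $\R^2$ for some $\sigma>0$, then $g\equiv b_0Q'$ for some constant $b_0$.}
\smallskip

Let $\mathcal A=\partial_yL$ and $\mathcal A_0=\partial_y(c_0-\partial_y^2)$, acting on $L^2_a$. The operator $\mathcal A_0$ is conjugate to the Fourier multiplier $c_0\mu-\mu^3$, where $\mu=iq-a$, and
\begin{equation}\label{symbol}
\re(c_0\mu-\mu^3)=-a(c_0-a^2)-3aq^2.
\end{equation}

\emph{Step 1.} Eigenvalues. Let $\mathcal A\phi=\lambda\phi$ with $\re\lambda\geq0$ and $\lambda\neq0$. We show that $\phi=0$. By \eqref{symbol}, with $a$ replaced by any number in $(0,a]$, the equation $c_0\mu-\mu^3=\lambda$ has no root with $-a\leq\re\mu<0$. It has an imaginary root only if $\lambda=i\omega$ with $\omega$ real. This root $ik$ is then unique and simple, and $\omega=k^3+c_0k$. The coefficients of $\mathcal A$ converge exponentially at $\pm\infty$. By standard ODE asymptotics, $\phi$ and its derivatives therefore decay exponentially at both ends, except for a possible term $Ce^{iky}$ at $-\infty$ when $\lambda=i\omega$.

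If $\re\lambda>0$, pairing the equation with $Q$ and with $L\bar\phi$ gives $\la\phi,Q\ra=\la\phi,L\bar\phi\ra=0$. Under \eqref{stable}, the quadratic form of $L$ is nonnegative on the orthogonal complement of $Q$, and vanishes there only on multiples of $Q'$ \cite{We}. Thus $\phi\in\C Q'$, and $\lambda\phi=0$.

If $\lambda=i\omega$, the quantity $|L\phi|^2+2\omega\im(\bar\phi\phi')$ is independent of $y$. Its limits are $0$ at $+\infty$ and $|C|^2((c_0+k^2)^2+2\omega k)$ at $-\infty$. Hence $C=0$. The Liouville property, applied to the real and imaginary parts of $e^{i\omega t}\phi$, gives $\phi=0$.

Finally, $\ker\mathcal A=\C Q'$ and $\mathcal AS=-Q'$. The range of $\mathcal A$ is orthogonal to $Q$, while $\la S,Q\ra\neq0$. So the generalized kernel is spanned by $Q'$ and $S$.

\smallskip
\emph{Step 2.} Decay of the semigroup. By \eqref{symbol}, $\|\partial_ye^{t\mathcal A_0}\|\leq Kt^{-1/2}$. By Duhamel's formula, $\mathcal A=\mathcal A_0-\partial_y(f'(Q)\,\cdot)$ generates a semigroup with $\|e^{t\mathcal A}\partial_yG\|_a\leq Kt^{-1/2}\|G\|_a$ for $t\leq1$. In the half-plane $\re\lambda\geq-\frac12a(c_0-a^2)$, the operator $(\mathcal A-\mathcal A_0)(\lambda-\mathcal A_0)^{-1}$ is compact, and tends to $0$ in norm as $|\lambda|\to\infty$. So in this half-plane the spectrum of $\mathcal A$ consists of finitely many eigenvalues of finite multiplicity, and the resolvent is bounded at infinity.

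Let $1-\Pi$ be the spectral projection on the generalized kernel. By Step 1, the resolvent of $\mathcal A$ on the range of $\Pi$ is bounded for $\re\lambda\geq0$. In a Hilbert space this implies exponential decay of the semigroup (Gearhart--Pr\"uss theorem \cite{Pr}). Thus, for some $b>0$,
$$\|\Pi e^{t\mathcal A}H\|_a\leq Ke^{-2bt}\|H\|_a,\qquad\|\Pi e^{t\mathcal A}\partial_yG\|_a\leq K\mathcal K_0(t)\|G\|_a,\qquad\mathcal K_0(t)=(1+t^{-\frac12})e^{-2bt}.$$

\emph{Step 3.} Conclusion. Since $\la S,Q\ra\neq0$, we have $\|w\|_a\leq K(\|\Pi w\|_a+|\la w,Q\ra|+|\la w,Q'\ra|)$. Let $W=\|w\|_a$. By Duhamel's formula and $\Pi Q'=0$,
$$W(t)\leq Ke^{-2b(t-t_0)}W(t_0)+K(\delta_0W+g)(t)+K\int_{t_0}^t\mathcal K_0(t-s)(\delta_0W+g)(s)\,ds.$$
For $\delta_0$ small, we absorb $K\delta_0W(t)$ and iterate. The resulting series of convolution powers of $\mathcal K_0$ converges in $L^1(e^{bt}dt)$, which gives the lemma.\hfill$\Box$

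\section{Appendix}
\subsection{Proof of Lemma \ref{WAVES}}
For $k\in\Sigma$, we factorize
$$\partial_y(1-\partial_y^2)-i\omega(k)=-(\partial_y-ik)(\partial_y-\mu_+)(\partial_y-\mu_-),\qquad\mu_\pm=-\tfrac{ik}2\pm\sqrt{1+\tfrac34k^2}.$$
Since $\re(1+\frac34k^2)>\frac34$, we have $|\re\mu_\pm|>\frac{\sqrt3}2-\frac1{2\sqrt3}=\frac1{\sqrt3}$. So $\partial_y-\mu_\pm:Y^{m+1}\to Y^m$ is invertible. The factor $\partial_y-ik$ is injective, with range $\{g:\la g,e^{-iky}\ra=0\}$. As $\partial_y(4Q^3\,\cdot)$ is a compact perturbation, $\partial_yL-i\omega(k):Y^5\to Y^2$ is Fredholm of index $-1$. Therefore
$$\mathcal T_k(\beta,\nu,\mu,g)=\big((\partial_yL-i\omega(k))\psi+\nu Q'+\mu S,\ \la\psi,Q\ra,\ \la\psi,Q'\ra\big),\qquad\psi=\beta e^{iky}(1-\Theta)+g,$$
defines a holomorphic family of Fredholm operators of index $0$ from $\C^3\times Y^5$ to $Y^2\times\C^2$.

Suppose that $\mathcal T_0(\beta,\nu,\mu,g)=0$. Pairing with $Q$ gives $\mu=0$. Integrating from $+\infty$ gives $L\psi=-\nu Q$. Hence $\beta=0$ and $\psi\in\nu S+\C Q'$. The two orthogonality conditions give $\nu=0$ and $\psi=0$. So $\mathcal T_0$ is invertible, and $\mathcal T_k^{-1}$ is meromorphic on $\Sigma$ by the analytic Fredholm theorem.

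Since $(\partial_yL-i\omega(k))(e^{iky}\Theta)$ is holomorphic with values in $Y^2$, we obtain $\psi_k$ of the required form which solves \eqref{eqpsi} with an extra term $\mu_kS$. Pairing with $Q$ shows that $\mu_k=0$.\hfill$\Box$

\subsection{Proof of Lemma \ref{RES}}
We write $\psi_j$, $z_j$, $\nu_j$, $\omega_j$ for the values at $k_j\in\Sigma$. All the integrals below converge, since $z_j\in Y^3$, $|\psi_j|\leq Ke^{|\im k_j||y|}$ and $\sqrt3<2$.

\smallskip
\emph{Step 1.} Reduction of $\mathcal G$. Let $R_{12}=\la\psi_1,z_2\ra$. By \eqref{eqpsi} and \eqref{eqz},
\begin{equation}\label{id1}
i(\omega_1+\omega_2)R_{12}=-\la U,\psi_1\psi_2\ra,\qquad z_j'=\psi_j'-ik_j\psi_j+\frac{\nu_j}{1+k_j^2}Q'.
\end{equation}
The first identity shows that $R_{12}=R_{21}$, by continuity when $\omega_1+\omega_2=0$. The second gives $\la\psi_1,z_2'\ra=-\la\psi_1',z_2\ra=-\la z_1',z_2\ra-ik_1R_{12}$. Hence
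\begin{equation}\label{id2}
\la\psi_1,z_2'\ra+\la\psi_2,z_1'\ra=-i(k_1+k_2)R_{12}.
\end{equation}
Let $s=k_1+k_2+k_3$. In $\mathcal G$, we use \eqref{id1} for the terms containing $Q^2$, and \eqref{id2} for the terms containing $\nu_j$. The term $12\la Q^2,(\psi_1\psi_2\psi_3)'\ra$ cancels with $24\la QQ',\psi_1\psi_2\psi_3\ra$, and
$$\mathcal G=-12is\la Q^2,\psi_1\psi_2\psi_3\ra+\sum_{\rm cyclic}\nu_3\Big(\frac{\la U,\psi_1\psi_2\ra}{1+k_3^2}+i(k_1+k_2)R_{12}\Big).$$
If $\omega_1+\omega_2+\omega_3=0$, then $\la U,\psi_1\psi_2\ra=ik_3(1+k_3^2)R_{12}$, and so
\begin{equation}\label{Gamma}
\mathcal G=-is\,\Gamma,\qquad\text{where}\quad\Gamma(k_1,k_2,k_3)=12\la Q^2,\psi_1\psi_2\psi_3\ra-\sum_{\rm cyclic}\nu_3R_{12}.
\end{equation}
The function $\Gamma$ is symmetric. The following fact is proved in Appendix B.3.

\begin{claim}\label{ZERO}
$\Gamma(0,0,0)<0$.
\end{claim}

\emph{Step 2.} The curve of degenerate resonances. For $0\leq s<1/\sqrt3$, let $k_1,k_2,k_3$ be the roots of
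$$P_s(k)=k^3-sk^2-m(3sk-1),\qquad m=\frac{s(1+s^2)}{3(1-3s^2)}.$$
For $s>0$ we have $\sum k_j=s$, $\sum1/k_j=3s$ and $\sum k_j^3=s^3+9s^2m-3m=-s$. Since $\omega'(k)^2/k=9\omega(k)-3k+1/k$, it follows that
\begin{equation}\label{curve}
\sum\omega(k_j)=0,\qquad\sum\omega'(k_j)^2/k_j=0.
\end{equation}

We check that the roots lie in $\Sigma$. Suppose that they are $-\mu$ and $\sigma\pm i\tau$, with $\mu,\sigma,\tau$ real and $\tau\neq0$. Their product is $-m<0$, so $\mu>0$ and $2\sigma=s+\mu>0$. From $\sigma^2+\tau^2-2\sigma\mu=-3sm<0$ we get $\sigma<2\mu$. Thus $s<3\mu$, and $s^3<s/3<\mu$. By convexity and \eqref{curve},
$$2\sigma^3\leq s^3+\mu^3<\mu+\mu^3=2\sigma(\sigma^2-3\tau^2+1),$$
that is, $3\tau^2<1$.

\smallskip
\emph{Step 3.} Analytic continuation. By Step 2, the roots of $P_s$ lie in $\Sigma$ for $s$ in a connected complex neighborhood $\mathcal O$ of $[0,1/\sqrt3)$. Near any $s_0\in\mathcal O$ they are holomorphic functions of $(s-s_0)^{1/6}$. None of these functions is identically equal to a pole $k$ of the map of Lemma \ref{WAVES}. Indeed, the rational function $s\mapsto P_s(k)$ would then vanish identically, whereas $P_0(k)=k^3\neq0$. So the values of $s$ for which a root is a pole are isolated. Since $\Gamma$ is symmetric, $\gamma(s)=\Gamma(k_1,k_2,k_3)$ is single valued, hence meromorphic on $\mathcal O$. By Claim \ref{ZERO}, $\gamma(0)\neq0$, so the zeros of $\gamma$ are isolated.

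As $s\uparrow1/\sqrt3$, $m\to+\infty$, so that $P_s(0)>0$, $P_s(1)<0$ and $P_s(2)<0$. The roots are then real, with $k_3<0<k_1<1$ and $k_2>2$. In particular $0<2\omega_1<4<\omega_2$. We choose such an $s$ outside the two sets of isolated points, and conclude by \eqref{Gamma} and \eqref{curve}.\hfill$\Box$

\subsection{Proof of Claim \ref{ZERO}}
\emph{Step 1.} Solitons on a constant background. For $(c,\sigma)$ near $(1,0)$, let $W$ be the positive even decaying solution of
$$W''=cW-(\sigma+W)^4+\sigma^4.$$
By the implicit function theorem, it is smooth in $(c,\sigma)$ with values in $Y^5$. Set
$$I_n(c,\sigma)=\int W^n,\qquad q_n=\int Q^n,\qquad\kappa=\kappa(1)=-\frac{2q_1}{q_2}.$$
A dot denotes the derivative at $\sigma=0$ along the line $c=1+\kappa\sigma$. With $\psi=1+\dot W$, the first two derivatives of the equation are
$$L\psi=1-\kappa Q,\qquad L\ddot W=12Q^2\psi^2-2\kappa\dot W.$$
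The function $\psi$ is even, and $\la\psi,Q\ra=-\la L\psi,S\ra=0$ by the definition of $\kappa$. By uniqueness in Lemma \ref{WAVES}, $\psi_0=\psi$, $\nu_0=\kappa$ and $z_0=\dot W+\kappa Q$. Therefore
\begin{equation}\label{G0}
\Gamma(0,0,0)=\la12Q^2\psi^2,\psi\ra-3\kappa\la\psi,\dot W\ra
=\la\ddot W,1-\kappa Q\ra-\kappa\la1+\dot W,\dot W\ra
=\ddot I_1-\frac\kappa2\ddot I_2-\kappa\dot I_1.
\end{equation}

\emph{Step 2.} Expansion of $I_1$ and $I_2$. We have $(W')^2=W^2(c-\Xi(W))$, where $\Xi(w)=\frac25w^3+2\sigma w^2+4\sigma^2w+4\sigma^3$. Hence $I_n=2\int_0^{+\infty}w^{n-1}(c-\Xi(w))_+^{-1/2}dw$. The function $4\int_0^{+\infty}w^{n-1}(c-\Xi(w))_+^{1/2}dw$ has partial derivative $I_n$ in $c$, and $-(2I_{n+2}+8\sigma I_{n+1}+12\sigma^2I_n)$ in $\sigma$. It follows that
$$\partial_\sigma I_n=-\partial_c\big(2I_{n+2}+8\sigma I_{n+1}+12\sigma^2I_n\big).$$
At $\sigma=0$ this gives
$$\partial_\sigma I_n=-2\partial_cI_{n+2},\qquad\partial_\sigma^2I_n=4\partial_c^2I_{n+4}-8\partial_cI_{n+1},\qquad\text{where}\quad I_n(c,0)=c^{\frac n3-\frac12}q_n.$$
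Multiplying $Q''=Q-Q^4$ by $Q^{n-1}$ and using $(Q')^2=Q^2-\frac25Q^5$, we get $q_{n+3}=\frac{5n}{2n+3}q_n$. Thus $q_4=q_1$, $q_5=\frac{10}7q_2$ and $q_6=\frac53q_3$. Up to terms of order three in $(c-1,\sigma)$,
$$I_1=c^{-\frac16}q_1-\sigma c^{-\frac12}q_3-\tfrac19\sigma^2q_2,\qquad
I_2=c^{\frac16}q_2-\tfrac53\sigma c^{-\frac16}q_1+\tfrac12\sigma^2q_3.$$
Taking $c=1+\kappa\sigma$ and using $\kappa q_2=-2q_1$, we obtain
$$\dot I_1=-\tfrac16\kappa q_1-q_3,\qquad\ddot I_1=\tfrac7{36}\kappa^2q_1+\kappa q_3-\tfrac29q_2,\qquad\ddot I_2=\tfrac56\kappa q_1+q_3.$$
By \eqref{G0},
$$\Gamma(0,0,0)=-\tfrac1{18}\kappa^2q_1+\tfrac32\kappa q_3-\tfrac29q_2.$$
Since $\kappa<0$, all three terms are negative.\hfill$\Box$

\end{document}
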